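\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}

\begin{document}

\title[Multifractal eigenfunctions]{Multifractal eigenfunctions for the Kohmoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenfunctions of the Kohmoto model are multifractal. For every nonzero coupling, every rational rotation and every Bloch eigenvector, the difference of two R\'enyi entropies of positive order grows linearly with the length of the continued fraction. For Sturmian Hamiltonians, we obtain multifractality at all phases and all energies in the spectrum under a sharp arithmetic condition. For almost every rotation and energy, the multifractal spectrum exists, is strictly concave and depends only on the coupling.
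\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a real coupling constant $V\neq0$. Each $\omega\in\{0,1\}^\Z$ defines an operator
\[
(H_\omega\psi)(m)=\psi(m-1)+\psi(m+1)+V\omega(m)\psi(m),\qquad m\in\Z.
\]
For a rotation $\alpha\in(0,1)$, let $\Omega_\alpha$ be the orbit closure of $\omega_\alpha(m):=\chi_{[1-\alpha,1)}(m\alpha \bmod 1)$. The operators $H_\omega$ with $\omega\in\Omega_\alpha$ have a common spectrum $\sigma_\alpha$ and constitute the \emph{Kohmoto model} \cite{KKT83,OPRSS83}. They are periodic for rational $\alpha$ and are called Sturmian Hamiltonians otherwise. The golden mean gives the Fibonacci Hamiltonian.

Much is known about the sets $\sigma_\alpha$, which form the Kohmoto butterfly. For irrational $\alpha$, they are Cantor sets of measure zero \cite{BIST89}, all their gaps are open \cite{BBL24}, and the spectral measures are singular continuous \cite{DKL00}. Their fractal dimensions are studied in \cite{DGY16,CQ23}. Beckus, Bellissard and Thomas \cite{BBT24} proved that $\sigma_\alpha$ is Lipschitz continuous in a metric built from the Farey numbers. They also traced the fine structure of the butterfly near a rational number back to an impurity given by a Farey neighbor.

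The eigenfunctions are less well understood. A central prediction of the physics literature is that they are \emph{critical}: neither extended nor localized, but multifractal \cite{KST87,FKT89}, see the review \cite{Jag21}. The evidence consists of numerics, exact solutions at special energies \cite{KST87,MJKMP17}, and a perturbative renormalization at strong modulation \cite{MJP16}, mostly for the off-diagonal Fibonacci chain. The rigorous results covering the whole spectrum are power-law upper bounds for transfer matrices \cite{IT91,IRT92} and power-law bounds for local $\ell^2$-norms \cite{JL00,DKL00}. These exclude localization, but a plane wave satisfies them as well. Rigorous multifractality results for other quantum systems can be found in \cite{KU26}. We are not aware of an earlier proof for the Kohmoto model, even at typical energies of the Fibonacci Hamiltonian.

To state the problem, let $f\neq0$ be a finite family of numbers and set
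\[
Z_p(f):=\sum_m|f(m)|^p,\qquad \varphi_f(t):=\log\frac{Z_{2t}(f)}{Z_2(f)^t},\qquad h_t(f):=\frac{\varphi_f(t)}{1-t}
\]
for $p,t>0$. The \emph{R\'enyi entropies} $h_t$ are extended by continuity to $t=1$ and $t=\infty$, and $h_0(f)$ is the logarithm of the size of the index set. They are nonnegative and nonincreasing in $t$, and $e^{h_2}$ is the participation ratio. For a wave function on $L$ sites, the ratios $h_t/\log L$ are its generalized dimensions. They tend to $1$ for a plane wave and, if $t>0$, to $0$ for an exponentially localized state. \emph{Multifractality} means that they keep depending on $t$ as $L\to\infty$.

We answer four questions.
\begin{enumerate}[(Q1)]
\item Are all eigenvectors in the Kohmoto butterfly multifractal, and which arithmetic quantity measures this? -- Theorem~\ref{theo-Rational}
\item For which irrational rotations are the generalized eigenfunctions multifractal? -- Theorem~\ref{theo-Irrational}
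\item Do the generalized dimensions converge? -- Theorem~\ref{theo-Typical}
\item How many sites carry an amplitude of a given size? -- Theorem~\ref{theo-Formalism}
\end{enumerate}

Let $r=[0;a_1,\ldots,a_n]\in(0,1)$ be rational with denominator $q$. A \emph{Bloch eigenvector} for $r$ is the restriction to one period of a nonzero solution of $H_{\omega_r}\psi=E\psi$ with $\psi(\,\cdot+q)=z\psi$ for some $|z|=1$.

\begin{theo}\label{theo-Rational}
Let $V\ne0$ and $0\le t<t'\le\infty$. There are $c,C>0$, depending only on $V,t,t'$, such that every Bloch eigenvector $\psi$ for every $r=[0;a_1,\ldots,a_n]$ satisfies
\[
h_t(\psi)-h_{t'}(\psi)\ge cn-C.
\]
If $t>0$, then also $h_t(\psi)-h_{t'}(\psi)\le Cn$.
\end{theo}

In particular, $cn-C\le h_t(\psi)\le\log q-cn+C$ for $0<t<\infty$. The constants do not depend on the digits $a_k$, the band or the Bloch phase.

\begin{exam}
For $r=\frac1q$ we have $n=1$. The potential has one impurity per period, and two entropies of positive order agree up to a bounded error, however large $q$ is. For a quotient of consecutive Fibonacci numbers, $n$ is comparable to $\log q$. Then every eigenvector has participation ratio between $q^c/C$ and $Cq^{1-c}$, and any two generalized dimensions stay apart as $q\to\infty$. By \cite{Dix70}, $n$ is comparable to $\log q$ for all but $o(Q^2)$ fractions with $q\le Q$, so the second behavior is the typical one.
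\end{exam}

For irrational $\alpha=[0;a_1,a_2,\ldots]$, let $q_n$ be the denominators of the convergents. A \emph{generalized eigenfunction} is any nonzero solution $\psi:\Z\to\CC$ of $H_\omega\psi=E\psi$ with $\omega\in\Omega_\alpha$ and $E\in\sigma_\alpha$.

\begin{theo}\label{theo-Irrational}
Let $V\neq0$ and $0\le t<t'\le\infty$. There are $c,C>0$ such that the following holds for all irrational $\alpha$, all generalized eigenfunctions $\psi$, all intervals $I\subseteq\Z$ and all $n\ge2$.
\begin{enumerate}[(a)]
\item If $\sharp I\ge q_n$, then $h_t(\psi|_I)-h_{t'}(\psi|_I)\ge cn-C$.
\item If $t>0$, then
\[
\liminf_{L\to\infty}\frac{h_t(\psi|_{[1,L]})-h_{t'}(\psi|_{[1,L]})}{\log L}>0
\quad\Longleftrightarrow\quad \sup_k\,(a_1\cdots a_k)^{1/k}<\infty.
\]
\end{enumerate}
\end{theo}

The condition in (b) holds for almost every $\alpha$ and for all $\alpha$ of bounded type. Under this condition we also obtain a power-law \emph{lower} bound for the averaged transfer matrices (Corollary~\ref{cor-Resistance}). It complements the upper bounds of \cite{IT91,IRT92} in the resistance problem of Sutherland and Kohmoto \cite{SK87}.

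Let $\nu_\alpha$ denote the density of states measure.

\begin{theo}\label{theo-Typical}
Let $V\ne0$ and let $\mathfrak m$ be an ergodic invariant probability measure of the Gauss map on the irrationals with $\int\log a_1\,d\mathfrak m<\infty$. There is a strictly concave function $\tau=\tau_{V,\mathfrak m}$ on $(0,\infty)$ with the following property. For $\mathfrak m$-almost every $\alpha$ and $\nu_\alpha$-almost every $E$, all generalized eigenfunctions at energy $E$ satisfy, for all $t>0$,
\[
\frac{\sum_{m\in I}|\psi(m)|^{2t}}{\big(\sum_{m\in I}|\psi(m)|^2\big)^t}=(\sharp I)^{-\tau(t)+o(1)}\qquad\text{as }\sharp I\to\infty,
\]
uniformly in $\omega$, $\psi$ and the position of the interval $I$. The dimensions $\tau(t)/(t-1)$, $t\neq1$, are strictly decreasing and lie in $(0,1)$.
\end{theo}

The Gauss measure gives one function $\tau$ for Lebesgue almost all rotations. The point mass at the golden mean gives the Fibonacci Hamiltonian.

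Our last result is the multifractal formalism of \cite{HJKPS86} for each single eigenvector.

\begin{theo}\label{theo-Formalism}
Let $V\neq0$ and $0<t_0<t_1<\infty$. There are $c,C,n_0>0$ such that the following holds for every $\ell^2$-normalized Bloch eigenvector $\psi$ for $[0;a_1,\ldots,a_n]$ with $n\ge n_0$. As $t$ runs through $[t_0,t_1]$, the number $y:=-\varphi_\psi'(t)$ fills an interval of length at least $cn$, and
\[
\Big|\log\sharp\big\{m:|\psi(m)|^2\ge e^{-y}\big\}-\big(\varphi_\psi(t)+ty\big)\Big|\le Cn^{2/3}.
\]
\end{theo}

We do not compute $\tau$, prove that it is differentiable, or treat negative $t$.

The proofs start from the impurities described in \cite{BBT24}. Each digit of the continued fraction repeats the previous period and inserts one impurity. We show that a solution is, up to constants, a tensor product with one factor per digit, and that each factor adds a bounded amount of multifractality. The main point is that these contributions cannot cancel. A cancellation would produce a solution that is insensitive to the exchange of two adjacent blocks, and this contradicts the value $2+V^2$ of the trace of the commutator. Theorem~\ref{theo-Typical} needs a second idea. The zeros of a trace polynomial can be placed on a circle, where they are ordered exactly like the orbit of a rotation. This gives exponential decay of correlations for the trace maps at all couplings and rotations.

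Section~\ref{sect-Background} fixes the notation. The product structure is established in Section~\ref{sect-Product}, and cancellations are excluded in Section~\ref{sect-Flat}. Theorems~\ref{theo-Rational}, \ref{theo-Irrational} and \ref{theo-Formalism} are proven in Section~\ref{sect-Multi}, and Theorem~\ref{theo-Typical} in Section~\ref{sect-Typical}.

\section{A short account of standard words and amplitude profiles}\label{sect-Background}

Implicit constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $V$. In statements involving $Z_p$, $\varphi_f(t)$ or $h_t$, they may also depend on the exponents. Further dependencies are stated.

\subsection{Standard words and transfer matrices}
Given digits $a_1,\ldots,a_n$, define
\[
s_{-1}:=1,\qquad s_0:=0,\qquad s_1:=0^{a_1-1}1,\qquad s_{k+1}:=s_k^{a_{k+1}}s_{k-1}\quad(k\ge1).
\]
For $k\geq0$, the word $s_k$ has length $q_k$, and $q_{k+2}\ge2q_k$. For $r=[0;a_1,\ldots,a_n]$, the sequence $\omega_r$ is a shift of the periodic repetition of $s_n$, see \cite[sec.~4]{BBT24}. By induction,
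\begin{equation}\label{eq-flip}
s_ks_{k-1}\text{ and }s_{k-1}s_k\text{ differ exactly by an exchange of the last two letters.}
\end{equation}
For a word $w=w_1\cdots w_L$ and $E\in\R$, put
\[
M(w):=M(w_L)\cdots M(w_1),\qquad M(w_m):=\begin{pmatrix}E-Vw_m&-1\\1&0\end{pmatrix}.
\]
Let $M_k:=M(s_k)$ for $k\ge0$, and $\xi_k:=(\tr M_k,\tr M_{k-1},\tr M_kM_{k-1})$ for $k\geq1$. The trace of any word in $M_k^{\pm1},M_{k-1}^{\pm1}$ is a universal polynomial in $\xi_k=(x,y,z)$. The Fricke--Vogt identity \cite{BIST89} reads
\begin{equation}\label{eq-Fricke}
\tr\big(M_kM_{k-1}M_k^{-1}M_{k-1}^{-1}\big)=x^2+y^2+z^2-xyz-2=2+V^2.
\end{equation}

\begin{proposi}\label{prop-Traces}
Let $\alpha$ be $[0;a_1,\ldots,a_n]$, or an irrational number whose expansion starts with these digits. If $E\in\sigma_\alpha$, then $|E|\lesssim1$ and $|\xi_k|\lesssim1$ for $1\le k\le n$.
\end{proposi}

\begin{proof}
The irrational case is due to \cite{BIST89}, see \cite[prop.~2.2]{DKL00}. In the rational case, let $\alpha_m:=[0;a_1,\ldots,a_n,m,1,1,\ldots]$. Since $\omega_{\alpha_m}$ contains $s_n^m$, truncated Bloch solutions show that $E$ is a limit of points $E_m\in\sigma_{\alpha_m}$. The polynomials $\xi_k$, $k\le n$, do not depend on $m$, so the bound passes to the limit.
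\end{proof}

Until the end of Section~\ref{sect-Multi}, $E$ is as in this proposition and all levels are at most $n$.

\subsection{Blocks}
Fix a \emph{level} $j\ge1$ and regard $\sA:=s_j$ and $\sB:=s_{j-1}$ as letters, called the \emph{long} and the \emph{short $j$-block}. Written in these letters, $s_k$ becomes the word $S_k$ given by
\[
S_{j-1}:=\sB,\qquad S_j:=\sA,\qquad S_{k+1}:=S_k^{a_{k+1}}S_{k-1}.
\]
In a concatenation of words $S_k$ with $k\ge j$, every $\sB$ is preceded by an $\sA$. Moreover, \eqref{eq-flip} holds for the $S_k$. Deleting the last two letters of $S_kS_{k-1}$ gives a word $W_k$ ($k\ge j$). Deleting those of $S_k$ gives a word $P_k$ ($k>j$). A \emph{digit string} is a sequence of integers $d_h$ with $0\le d_h\le a_{h+1}$.

\begin{lemma}\label{lem-Words}
\begin{enumerate}[(a)]
\item The matrix of each proper prefix of $S_k$ equals $M_j^{d_j}\cdots M_{k-1}^{d_{k-1}}$ for some digit string.
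\item For each digit string, $M_j^{d_j}\cdots M_{k-1}^{d_{k-1}}$ is the matrix of a prefix of $P_{k+1}$.
\item Let $l\ge j+2$. For each digit string with $d_j<a_{j+1}$ and $d_{l-1}<a_l$, the word $S_{l-1}^{d_{l-1}}\cdots S_j^{d_j}\sA$ is a prefix of $S_l$. At most $2^{l-j}$ strings give the same prefix.
\item Let $k>j$ and write $S_k=P_k\sX\sY$. Then $\{\sX,\sY\}=\{\sA,\sB\}$, and $S_{k+3}$ contains the word $P_k\sY\sX P_k\sX\sY P_k\sX\sY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows by induction from the recursion. By \eqref{eq-flip}, $W_k$ is a prefix of $S_kW_k$, and
\[
W_{k+1}=S_k^{a_{k+1}}W_k,\qquad P_{k+1}=S_k^{a_{k+1}-1}W_k.
\]
So $S_k^dW_k$ is a prefix of $W_{k+1}$ for $d\le a_{k+1}$, and of $P_{k+1}$ for $d<a_{k+1}$. By induction, $S_{k-1}^{d_{k-1}}\cdots S_j^{d_j}$ is a prefix of $W_k$. This proves (b), and it proves the first claim in (c) when applied with $d_j+1$ in place of $d_j$. Since $W_h$ is less than twice as long as $S_h$, the length of the prefix and the digits above $h$ leave at most two choices for $d_h$.

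For (d), \eqref{eq-flip} gives $\sX\neq\sY$ and $S_{k+1}=S_k^{a_{k+1}-1}S_{k-1}P_k\sY\sX$. The word $S_{k+3}$ starts with $S_{k+2}S_{k+1}$, which contains $S_{k+1}S_kS_k$.
\end{proof}

\subsection{Profiles}
For finite families $f,g$ of nonnegative numbers, write $f\preceq g$ if
\[
\sharp\{f>Cy\}\le C\,\sharp\{g>y\}\qquad\text{for all }y>0
\]
with a constant $C=C(V)$. Write $f\approx g$ if $f\preceq g\preceq f$. The relation $\preceq$ is preserved by disjoint unions with a common constant. It is also preserved by tensor products with a fixed family, where $(u\otimes f)(b,m):=u(b)f(m)$. If $f$ is pointwise bounded by a sum of boundedly many families, each $\preceq g$, then $f\preceq g$. Finally, $f\preceq g$ implies $Z_p(f)\le C^{1+p}Z_p(g)$ and $\max f\le C\max g$.

The \emph{profile} of a vector $v\in\CC^2$ along $w=w_1\cdots w_L$ is the family of Euclidean norms
\[
\Psi[w,v]:=\big(|M(w_1\cdots w_{m-1})v|\big)_{1\le m\le L}.
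\]
If $\psi$ is the solution with $(\psi(1),\psi(0))=v$ and $L\ge2$, then
\begin{equation}\label{eq-scalar}
\Psi[w,v]\approx\big(|\psi(m)|\big)_{1\le m\le L}.
\end{equation}
The profile does not depend on the last letter of $w$. Together with \eqref{eq-flip}, this shows for $j\ge1$ that
\begin{equation}\label{eq-prefix}
\Psi[s_{j-1},v]\text{ is an initial part of }\Psi[s_j,v],\text{ which is an initial part of }\Psi[s_{j-1}s_j,v].
\end{equation}

\section{The product structure of solutions}\label{sect-Product}

The matrices $M_j$ have bounded traces, but their norms may be large. As in subordinacy theory \cite{JL00}, we therefore measure a vector by the mass of its solution. For $j\geq1$, let
\[
|v|_j^2:=Z_2\big(\Psi[s_js_j,v]\big).
\]
This is a Euclidean norm on $\R^2$, extended to $\CC^2$, and $\|\cdot\|_j$ denotes its operator norm. Choose $v_j\in\R^2$ with $|v_j|_j=1$ and put $\Phi_j:=\Psi[s_js_j,v_j]$. Let $\Phi_0$ be the family with the single entry $1$.

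The next lemma says that all solutions have essentially the same distribution of amplitudes. Its proof uses irreducibility in a way familiar from the thermodynamic formalism for matrix products \cite{Fe09}.

\begin{lemma}\label{lem-Frames}
Let $j\geq1$, $A:=M_j$, $B:=M_{j-1}$ and $\mathcal B:=\{\mathrm{Id},A,B,BA\}$.
\begin{enumerate}[(a)]
\item Every complex $2\times2$ matrix $X$ satisfies $\|X\|_j\asymp[X]_j:=\max_{Y\in\mathcal B}|\tr XY|$. In particular, $\|A^{\pm1}\|_j,\|B^{\pm1}\|_j\lesssim1$.
\item For all $v\in\CC^2\setminus\{0\}$, we have $\Psi[s_js_j,v]\approx|v|_j\Phi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(v):=\Psi[s_j,v]$ and $F(v):=\Psi[s_js_j,v]=(f(v),f(Av))$.

\underline{Step 1:} We have $f(Yv)\preceq F(v)$ for $Y\in\mathcal B$.

This is clear for $Y=\mathrm{Id}$ and $Y=A$. Let $Y=B$. If $j=1$, then $f(v)=(|B^iv|)_{0\le i<a_1}$ and $B$ is bounded, so $f(Bv)\lesssim f(v)$. If $j\ge2$, let $a:=a_j$ and $g:=\Psi[s_{j-1},\cdot\,]$. By \eqref{eq-prefix}, $F(v)$ contains $g(v),\ldots,g(B^av)$, while $f(Bv)$ is contained in $g(Bv),\ldots,g(B^{a+1}v)$. The claim follows from $B^{a+1}=(\tr B)B^a-B^{a-1}$. Similarly, $A^2=(\tr A)A-\mathrm{Id}$ gives $F(Av)\preceq F(v)$. Hence, $f(BAv)\preceq F(Av)\preceq F(v)$.

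\underline{Step 2:} We have $F(Xv)\preceq[X]_jF(v)$.

The Gram matrix $(\tr YY')_{Y,Y'\in\mathcal B}$ has bounded entries. Its determinant is $-(\tr(ABA^{-1}B^{-1})-2)^2$. This polynomial identity is easily checked for diagonal $A$, which suffices by conjugation and density. By \eqref{eq-Fricke}, the determinant equals $-V^4$. Thus $\mathcal B$ is a basis, in which the coefficients of $X$ are $O([X]_j)$. The same is then true for $AX$, because $[AY]_j\lesssim1$ for $Y\in\mathcal B$. Now apply Step~1 to $f(Xv)$ and $f(AXv)$.

\underline{Step 3:} Taking $Z_2$ in Step~2 gives $\|X\|_j\lesssim[X]_j$. In particular, the elements of $\mathcal B$ have bounded norm, and so $[X]_j\lesssim\|X\|_j$. This proves (a). Given $v,v'\ne0$, choose $X$ with $Xv=v'$ and $\|X\|_j=|v'|_j/|v|_j$. Then Step~2 and (a) give $F(v')/|v'|_j\preceq F(v)/|v|_j$, which proves (b).
\end{proof}

If $U$ is a word in $j$-blocks and $v$ is an initial vector, then $v_b$ denotes the vector at the start of the block $b$. By Lemma~\ref{lem-Frames}~(a), adjacent blocks have comparable $|v_b|_j$.

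\begin{proposi}\label{prop-Product}
Let $U$ consist of at least four $j$-blocks, with no two short blocks adjacent. Then for all $v\in\CC^2\setminus\{0\}$,
\[
\Psi[U,v]\approx\big(|v_b|_j\big)_{b}\otimes\Phi_j.
\]
\end{proposi}

\begin{proof}
The profile on a block $b$ is an initial part of $\Psi[s_js_j,v_b]\approx|v_b|_j\Phi_j$. This gives $\preceq$. Conversely, any four consecutive blocks contain $\sA\sA$ or $\sA\sB\sA$. By \eqref{eq-prefix}, the profile along either word starts with the profile along $s_js_j$. So for each $b$ there is a block $b'$ at distance at most three such that $\Psi[U,v]$ contains $\Psi[s_js_j,v_{b'}]\approx|v_b|_j\Phi_j$, starting at $b'$. Each site is used for boundedly many $b$.
\end{proof}

The proposition applies to $U=S_kS_k$ for every $k>j$. For $k=j+1$, the first factor consists of two runs of the form $(|M_j^iv|_j)_{0\le i\le a_{j+1}}$. We estimate runs by the two-block argument of Gordon \cite{Go76,Su87}.

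\begin{lemma}\label{lem-Run}
Let $A\in\SL$ have $|\tr A|\lesssim1$ and spectral radius $e^\kappa$. For $a\ge0$, put $\ell:=\min\{a+1,1/\kappa\}$. Then, for every norm on $\CC^2$ and every $v$,
\[
\sum_{i=0}^a|A^iv|^p\asymp\ell\,\max_{0\le i\le a}|A^iv|^p,
\]
locally uniformly in $p\in(0,\infty)$.
\end{lemma}

\begin{proof}
Assume that $\tr A\ge0$ and that the maximum equals $1$. The sum is at most $a+1$. If $\kappa>0$ and $a\geq1$, then
\[
\sinh(a\kappa)A^i=\sinh((a-i)\kappa)\,\mathrm{Id}+\sinh(i\kappa)A^a.
\]
Hence, $|A^iv|\le e^{-i\kappa}+e^{-(a-i)\kappa}$, and the sum is $O(1/\kappa)$ because $\kappa\lesssim1$.

For the lower bound, let the maximum be attained at $i_0$. By symmetry, assume $i_0\le a/2$. For integers $0\le h\le\frac14\min\{a,1/\kappa\}$ we have $|\tr A^h|\le3$ and $A^{i_0}=(\tr A^h)A^{i_0+h}-A^{i_0+2h}$. So one of $|A^{i_0+h}v|$ and $|A^{i_0+2h}v|$ is at least $\frac14$. This yields $\gtrsim\ell$ such indices.
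\end{proof}

\begin{coro}\label{cor-Upper}
There are real numbers $\lambda_j,m_j$ with $\lambda_0=m_0=0$ such that, for $0\le j<k$ and locally uniformly in $p>0$,
\[
\log Z_p(\Phi_k)-\log Z_p(\Phi_j)=(\lambda_k-\lambda_j)+p(m_k-m_j)+O(k-j).
\]
If $f\approx\Phi_n$, then $h_t(f)=\lambda_n+O(n)$ for each $t\in(0,\infty]$.
\end{coro}

\begin{proof}
We have $\Phi_{j+1}\approx u\otimes\Phi_j$, where $u$ consists of two runs of $M_j$ of the same length. For $j=0$ this holds by the definition of $\Phi_1$. Put $\lambda_{j+1}:=\lambda_j+\log\ell$ and $m_{j+1}:=m_j+\log\max u$. Lemma~\ref{lem-Run} gives the first claim, and also $\log\max\Phi_n=m_n+O(n)$. The statement on $h_t$ follows for $t\ne1$, and by monotonicity for $t=1$.
\end{proof}

\section{Absence of flat solutions}\label{sect-Flat}

In this section the level $j$ is fixed. We show that no solution has nearly constant size on the $j$-blocks of a long word, for any reasonable notion of size. The first ingredient is a quantitative form of Cartan's circumcenter argument.

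\begin{lemma}\label{lem-Growth}
For each $R$ there is an $m=m(R,V)$ such that for $k\ge j+m$, some prefix of $P_k$ has a matrix $T$ with $\|T\|_j\ge R$.
\end{lemma}

\begin{proof}
Let $\SL$ act on the hyperbolic plane. Let $o$ be the point defined by the norm $|\cdot|_j$, so that $d(o,T^{-1}o)=2\log\|T\|_j$. Two matrices that almost fix a common point are simultaneously conjugate to matrices close to rotations. Their commutator then has trace close to $2$. By \eqref{eq-Fricke}, there is thus a $\delta=\delta(V)>0$ such that every point is moved by at least $2\delta$ by $M_k$ or by $M_{k+1}$.

Let $X_k$ be the set of all points $(M_j^{d_j}\cdots M_{k-1}^{d_{k-1}})^{-1}o$, taken over all digit strings. Let $o_k$ and $r_k$ be the center and radius of the smallest disc containing $X_k$. For each $z\neq o_k$, some point $x\in X_k$ on the boundary of this disc forms an angle of at least $\frac\pi2$ with $z$ at $o_k$, unless $r_k=0$. In either case, the law of cosines gives
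\[
\max_{x\in X_k}\cosh d(z,x)\ge\cosh r_k\,\cosh d(z,o_k).
\]
The set $X_{k+2}$ contains $X_k$, $M_k^{-1}X_k$ and $M_{k+1}^{-1}X_k$. The center of one of these three sets has distance at least $\delta$ from $o_{k+2}$. Therefore, $\cosh r_{k+2}\ge\cosh\delta\,\cosh r_k$. Some point of $X_k$ has distance at least $r_k$ from $o$, so Lemma~\ref{lem-Words}~(b) finishes the proof.
\end{proof}

We now compare two different continuations of the same long word. This idea also underlies Kotani's theorem on potentials with finitely many values \cite{Ko89}.

\begin{proposi}\label{prop-Flat}
Given $\Gamma\ge1$ and a modulus of continuity, there are $m\in\mathbb N$ and $\varepsilon>0$, depending only on these data and $V$, with the following property. Let $N:\R^2\setminus\{0\}\to(0,\infty)$ satisfy $N(\lambda x)=|\lambda|N(x)$. Suppose that on the unit circle of $|\cdot|_j$, it has the given modulus of continuity and values in $[\Gamma^{-1},\Gamma]$. Then for every initial vector $v\in\R^2\setminus\{0\}$, there are $j$-blocks $b,b'$ of $S_{j+m}$ with
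\[
N(v_b)\ge(1+\varepsilon)N(v_{b'}).
\]
\end{proposi}

\begin{proof}
For $\varepsilon\in(0,1)$, choose $m=m(\varepsilon)\geq4$ by Lemma~\ref{lem-Growth} such that $P_k$, with $k:=j+m-3$, has a prefix matrix $T$ with $\|T\|_j\ge1/\varepsilon$. Suppose that the conclusion fails. After scaling, $1\le N(v_b)\le1+\varepsilon$, and so $\Gamma^{-1}\le|v_b|_j\le2\Gamma$, for all $b$. We derive a contradiction for small $\varepsilon$.

Consider the word $P_k\sY\sX P_k\sX\sY P_k\sX\sY$ from Lemma~\ref{lem-Words}~(d). Let $x_1,x_2,x_3$ be the vectors at the starts of the three copies of $P_k$, and $y_i:=M(P_k)x_i$ the vectors at their ends. All $x_i$, $y_i$ and $Tx_i$ are among the $v_b$. Let $\wedge$ be the area form of $|\cdot|_j$. Applying $T$ to the identity $(x\wedge x')z=(z\wedge x')x+(x\wedge z)x'$ gives
\[
|x\wedge x'|\,\|T\|_j\le|x'|_j|Tx|_j+|x|_j|Tx'|_j.
\]
Hence, $|x_2\wedge x_3|$ and $|y_1\wedge y_2|=|x_1\wedge x_2|$ are at most $8\Gamma^2\varepsilon$. The vectors in each of these pairs are thus almost parallel, and $N$ takes almost the same value on them. By the continuity of $N$,
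\[
x_2=\pm x_3+o(1),\qquad y_1=\pm y_2+o(1)\qquad(\varepsilon\to0),
\]
with errors controlled by $\Gamma$ and the modulus of continuity.

Since $x_2=M(\sY\sX)y_1$ and $x_3=M(\sX\sY)y_2$, we get $(AB\mp BA)y_1=o(1)$ for one of the signs, where $A=M_j$ and $B=M_{j-1}$. But $\|AB\mp BA\|_j\lesssim1$, and \eqref{eq-Fricke} gives
\[
|\det(AB\mp BA)|=|2\mp(2+V^2)|\ge V^2.
\]
So $|(AB\mp BA)y_1|_j\gtrsim\Gamma^{-1}$, a contradiction.
\end{proof}

\section{Multifractality in the Kohmoto model}\label{sect-Multi}

Fix $0<p<p'$. We measure strict convexity of $\log Z_p$ by
\[
\Delta(f):=\log Z_p(f)+\log Z_{p'}(f)-2\log Z_{(p+p')/2}(f)\ge0.
\]
This quantity is invariant under scaling and additive under $\otimes$, and it changes by $O(1)$ under $\approx$. Our goal is $\Delta(\Phi_n)\ge cn-C$. Proposition~\ref{prop-Flat} only provides two blocks, whose weight may be negligible if the digits are large. The next lemma treats the levels at which large digits produce large matrices.

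\begin{lemma}\label{lem-Wild}
For each $\Gamma\ge1$ there are $R,c>0$, depending only on $\Gamma,p,V$, with the following property. Let $1\le k<n$, $a:=a_{k+1}$, and suppose that $\max_{0\le i\le a}\|M_k^i\|_k>R$. Then $a\ge3$. Moreover, for all $v\in\R^2\setminus\{0\}$ and $\lambda>0$, the numbers $u_i:=|M_k^iv|_k$, $0\le i\le a$, satisfy
\[
\sum_{i\,:\,u_i\notin[\lambda/\Gamma,\,\lambda\Gamma]}u_i^p\ \ge\ c\sum_iu_i^p.
\]
\end{lemma}

\begin{proof}
Let $A:=\pm M_k$ with $x:=\tr A\ge0$, and put $y_i:=\tr(M_{k-1}A^i)$. Since $\|A\|_k\lesssim1$, we have $a\gtrsim\log R$. The numbers $y_0,y_1,y_a$ are bounded by Proposition~\ref{prop-Traces}, and $y_{i+1}+y_{i-1}=xy_i$. By \eqref{eq-Fricke}, $\beta:=y_1-xy_0/2$ satisfies
\[
\beta^2=V^2+(4-x^2)(1-y_0^2/4).
\]
Thus $|\beta|\ge|V|/2$ whenever $x$ is close to $2$.

\underline{Case 1:} $x=2\cosh\kappa$ with $\kappa\ge0$. Then $y_a/\cosh(a\kappa)=y_0+\beta\tanh(a\kappa)/\sinh\kappa$, where the last quotient is read as $a$ if $\kappa=0$. For small $\kappa$ this forces $\min\{a,1/\kappa\}\lesssim1$. Hence, $\kappa\gtrsim1$ if $R$ is large. The spectral projections of $A$ are then bounded, so $u_i\asymp\gamma_+e^{i\kappa}+\gamma_-e^{-i\kappa}$ with $\gamma_\pm\ge0$. Only $O(1+\log\Gamma)$ of the $u_i$ lie in $[\lambda/\Gamma,\lambda\Gamma]$. For large $R$, each such index is within distance $O(1+\log\Gamma)$ of an index whose value lies outside. Consecutive $u_i$ are comparable, and the claim follows.

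\underline{Case 2:} $x=2\cos\theta$ with $0<\theta\le\frac\pi2$. From $\|A^i\|_k\lesssim1/\theta$ we get $\theta\lesssim1/R$. The formula $y_a=y_0\cos(a\theta)+\beta\sin(a\theta)/\sin\theta$ now gives $|\sin(a\theta)|\lesssim\theta$. As $a$ is large, this implies $a\theta\ge\pi-O(\theta)$. The real vector $v$ moves on an ellipse, so
\[
u_i^2=\rho^2\big(\sin^2(i\theta+\phi)+\eta^2\cos^2(i\theta+\phi)\big)
\]
for some $\rho>0$, $\phi\in\R$ and axis ratio $\eta\le1$. Since $\|A^i\|_k\le1/\eta$, we have $\eta<1/R$.

Let $\delta:=1/(8\Gamma^2)$ and take $R$ so large that $\eta$ and $\theta$ are much smaller than $\delta$. Consider the two sets of indices on which $|\sin(i\theta+\phi)|$ lies in $[\frac12,1]$ and in $[\delta,2\delta]$, respectively. Each contains $\gtrsim\delta a$ indices, and so carries a fraction $\gtrsim\delta^{1+p}$ of $\sum_iu_i^p$. The values $u_i$ on the two sets differ by a factor of at least $1/(2\sqrt5\,\delta)>\Gamma^2$. So on one of them, all values lie outside $[\lambda/\Gamma,\lambda\Gamma]$.
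\end{proof}

\begin{proposi}\label{prop-Gain}
There are $K\in\mathbb N$ and $c>0$, depending only on $V,p,p'$, such that the following holds. Let $j\ge4$, $l\in\{j+K,j+K+1\}$ and $v\in\R^2\setminus\{0\}$. Let $\mu$ and $\mu'$ be the probability measures on the sites of $s_l$ proportional to $\Psi[s_l,v]^p$ and $\Psi[s_l,v]^{p'}$. Then
\[
\sum_b|\mu(b)-\mu'(b)|\ge c,
\]
where $b$ runs through the $(j-3)$-blocks of $s_l$.
\end{proposi}

\begin{proof}
By the triangle inequality, it suffices to prove the bound for the $k$-blocks with some $k\ge j-3$.

\underline{Step 1:} Choice of $R$.

Suppose that $s_l$ has at least four $k$-blocks. For each $k$-block $b$, choose a union $U_b$ of four consecutive $k$-blocks containing $b$. Proposition~\ref{prop-Product} gives
\[
\mu(U_b)\asymp\frac{|v_b|_k^p}{\sum_{b'}|v_{b'}|_k^p},\qquad\frac{\mu'(U_b)}{\mu(U_b)}\asymp\Big(\frac{|v_b|_k}{\lambda}\Big)^{p'-p}
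\]
for some $\lambda>0$ independent of $b$. Hence, there is a $\Gamma_1=\Gamma_1(V,p,p')$ such that
\begin{equation}\label{eq-bad}
|v_b|_k\notin[\lambda/\Gamma_1,\lambda\Gamma_1]\quad\Longrightarrow\quad|\mu(U_b)-\mu'(U_b)|\ge\tfrac12\mu(U_b).
\end{equation}
Let $R$ be given by Lemma~\ref{lem-Wild} for $\Gamma_1$. Call a level $k$ \emph{tame} if $\|M_k^i\|_k\le R$ for $0\le i\le a_{k+1}$.

\underline{Step 2:} The claim holds, for any $K$, if some level $k\in[j-3,l-1]$ is not tame.

Here $a_{k+1}\ge3$, so $s_l$ has at least four $k$-blocks. Decompose $s_l$ into $(k+1)$-blocks. Each long one contributes a run $(|M_k^ix|_k)_{0\le i\le a_{k+1}}$ to the family $(|v_b|_k)_b$. Each short one contributes one entry, which is comparable to the last entry of the preceding run. By Lemma~\ref{lem-Wild}, the blocks in \eqref{eq-bad} carry a fixed fraction of $\sum_b|v_b|_k^p$. Summing \eqref{eq-bad} over them proves the claim, since each block lies in at most seven of the $U_b$.

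From now on, all levels in $[j-3,l-1]$ are tame.

\underline{Step 3:} Choice of $K$.

For a tame level $k$, Proposition~\ref{prop-Product} gives $|x|_{k+1}^2\asymp a_{k+1}|x|_k^2$, with constants depending on $R$. So the operator norms $\|\cdot\|_k$ and $\|\cdot\|_{k+1}$ are comparable. The word $s_j$ has at least five $(j-3)$-blocks. By Lemma~\ref{lem-Words}~(a), the matrices leading to these blocks are bounded in $\|\cdot\|_{j-3}$. Thus Proposition~\ref{prop-Product} provides numbers $z_p,z_{p'}>0$ with
\begin{equation}\label{eq-nondeg}
G_p(x):=Z_p(\Psi[s_j,x])/z_p\asymp|x|_{j+1}^p,
\end{equation}
and likewise for $p'$. Only the levels $j-3,\ldots,j$ were used, so the constants do not depend on $K$. The function $G_p^{\min\{1,1/p\}}$ is subadditive. By \eqref{eq-nondeg}, it is therefore H\"older continuous with uniform constants. Consequently,
\[
N:=(G_{p'}/G_p)^{1/(p'-p)}
\]
satisfies the assumptions of Proposition~\ref{prop-Flat} at level $j+1$, with data depending only on $V,p,p'$. Let $m,\varepsilon$ be the resulting constants and set $K:=m+2$.

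\underline{Step 4:} Conclusion.

Let $\mathcal D$ be the set of digit strings $d=(d_j,\ldots,d_{l-1})$ with $d_j<a_{j+1}$ and $d_{l-1}<a_l$. Put $T_d:=M_j^{d_j}\cdots M_{l-1}^{d_{l-1}}$ and normalize $|v|_{j+1}=1$. Since $K$ is now fixed, all factors of all $T_d$ are bounded in $\|\cdot\|_{j+1}$, and so are their inverses. We have $j+1+m\le l-1$. So Proposition~\ref{prop-Flat} and Lemma~\ref{lem-Words}~(a) give $d^+,d^-\in\mathcal D$, with first and last digit zero, such that
\[
N(T_{d^+}v)\ge(1+\varepsilon)N(T_{d^-}v).
\]

We claim that for each $\eta>0$ and $d^0\in\mathcal D$, a proportion $c(\eta)>0$ of all $d\in\mathcal D$ satisfies $\|T_d-T_{d^0}\|_{j+1}\le\eta$. As $\mathcal D$ is a product set, it suffices to treat one bounded sequence $(M^i)_{0\le i\le a}$ and one index $i_0$. By the pigeonhole principle, a fixed proportion of the $M^i$ with $i\le a/2$ lies in one small ball. Subtracting the smallest of these indices, we find a fixed proportion of $h\in[0,a/2]$ for which $M^{\pm h}$ is close to the identity. Either all $i_0+h$ or all $i_0-h$ lie in $[0,a]$. This proves the claim.

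By Lemma~\ref{lem-Words}~(c), each $d\in\mathcal D$ determines a long $j$-block $b$ of $s_l$ with $v_b=T_dv$, and this map has bounded multiplicity. The total number of $j$-blocks is at most $\prod_{h=j}^{l-1}(a_{h+1}+1)\lesssim\sharp\mathcal D$. By \eqref{eq-nondeg}, \eqref{eq-prefix} and Lemma~\ref{lem-Words}~(a), each long block therefore has $\mu(b)\gtrsim1/\sharp\mathcal D$. Taking $\eta$ small, we obtain two sets of long blocks, each of $\mu$-measure $\gtrsim1$, such that the values $N(v_b)$ on the first exceed those on the second by a factor of at least $1+\varepsilon/2$.

On long blocks, $\mu'(b)/\mu(b)$ is a constant multiple of $N(v_b)^{p'-p}$. Hence, this quotient is bounded away from $1$ on one of the two sets, which proves the proposition.
\end{proof}

The gains add up because Hellinger affinities multiply, as in Kakutani's theorem on product measures \cite{Ka48}.

\begin{proposi}\label{prop-Main}
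There are $c,C>0$, depending only on $V,p,p'$, such that $\Delta(\Phi_k)\ge ck-C$ for all $k\leq n$.
\end{proposi}

\begin{proof}
Let $\Delta_k$ be the infimum of $\Delta(\Psi[w,v])$ over $w\in\{s_k,s_{k-1}\}$ and $v\in\R^2\setminus\{0\}$. Let $U$ be any word in $k$-blocks, $v$ real, and define $\mu,\mu'$ on $U$ as before. On each block we have $Z_{(p+p')/2}\le e^{-\Delta_k/2}\sqrt{Z_pZ_{p'}}$. Summing over the blocks gives
\begin{equation}\label{eq-chain}
\Delta(\Psi[U,v])\ge\Delta_k-2\log\sum_b\sqrt{\mu(b)\mu'(b)}\ge\Delta_k+\frac14\Big(\sum_b|\mu(b)-\mu'(b)|\Big)^2.
\end{equation}
The second step uses $\big(\sum|\mu-\mu'|\big)^2\le4-4\big(\sum\sqrt{\mu\mu'}\big)^2$, a consequence of the Cauchy--Schwarz inequality. Proposition~\ref{prop-Gain} now yields $\Delta_{k+K+4}\ge\Delta_k+c^2/4$ for $k\ge1$. Since $\Delta_k\geq0$, these numbers grow at least linearly. Finally, $\Delta(\Phi_k)\ge\Delta_k$ by \eqref{eq-chain}.
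\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-Rational}]
For the lower bound, we may shrink $[t,t']$ so that it lies in $(0,1)$ or in $(1,\infty)$. Let $p=2t$, $p'=2t'$ and $\bar t=(t+t')/2$. By the monotonicity of the entropies, every family satisfies
\begin{equation}\label{eq-entropy}
\Delta=(1-t)(h_t-h_{\bar t})+(1-t')(h_{t'}-h_{\bar t})\lesssim h_t-h_{t'}.
\end{equation}
The energy of a Bloch eigenvector $\psi$ lies in $\sigma_r$, and the modulus of the solution is periodic. By \eqref{eq-scalar} and Lemma~\ref{lem-Frames}~(b), we have $|\psi|\approx\Phi_n$ if $\psi$ is normalized. So Proposition~\ref{prop-Main} and \eqref{eq-entropy} give the lower bound. The upper bound follows from Corollary~\ref{cor-Upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-Irrational}]
For every $j$, the sequence $\omega_\alpha$ is a concatenation of $j$-blocks in which no two short blocks are adjacent \cite[lem.~2.4]{DKL00}. Since $\omega|_I$ occurs in $\omega_\alpha$, we may assume $\omega=\omega_\alpha$ when estimating $\psi|_I$. If $\sharp I\ge5q_j$, then $I$ contains at least four complete $j$-blocks. The blocks cut by the ends of $I$ have initial vectors comparable to those of their neighbors. So Proposition~\ref{prop-Product} and \eqref{eq-scalar} give
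\begin{equation}\label{eq-window}
\big(|\psi(m)|\big)_{m\in I}\approx\big(|v_b|_j\big)_{b\subseteq I}\otimes\Phi_j.
\end{equation}

(a) We may assume $n\ge5$. Since $q_n\ge5q_{n-4}$, we can take $j=n-4$ and obtain
\begin{equation}\label{eq-windowDelta}
\Delta(\psi|_I)\ge\Delta(\Phi_{n-4})-O(1)\ge cn-C.
\end{equation}
Now use \eqref{eq-entropy}.

(b) Since $a_1\cdots a_n\le q_n\le2^na_1\cdots a_n$, the arithmetic condition means $\log q_n=O(n)$. If it holds, apply (a) with $q_n\le L<q_{n+1}$. Conversely, an interval of length $L=5q_n$ contains boundedly many $n$-blocks. By \eqref{eq-window} with $j=n$ and Corollary~\ref{cor-Upper}, the difference of the entropies is then $O(n)$. So the limit inferior vanishes if $(\log q_n)/n$ is unbounded.
\end{proof}

\begin{coro}\label{cor-Resistance}
For $V\neq0$ and $p>0$ there is a $c>0$ such that for all irrational $\alpha$, all $\omega\in\Omega_\alpha$, $E\in\sigma_\alpha$ and $L\ge q_n$,
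\[
\frac1L\sum_{m=0}^{L-1}\big\|M(\omega(1)\cdots\omega(m))\big\|^p\ge c\,e^{cn}.
\]
If $\sup_k(a_1\cdots a_k)^{1/k}<\infty$, this average grows at least like a positive power of $L$.
\end{coro}

\begin{proof}
The profile $f$ of the vector $(1,\sqrt{-1})$ consists of the Hilbert--Schmidt norms of these matrices, so $f\ge1$. Thus $g(p):=\log(Z_p(f)/L)$ is nonnegative and nondecreasing. By \eqref{eq-windowDelta} for the exponents $p/3$ and $p$, we get $2g(p)\ge g(p/3)+g(p)-2g(2p/3)\ge cn-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-Formalism}]
Write $\varphi:=\varphi_\psi$. By Proposition~\ref{prop-Main}, $\varphi'$ increases by at least $cn-C$ across any fixed compact interval in $(0,\infty)$. This gives the first claim. The upper bound on the number of sites is Markov's inequality. For the lower bound we use Cram\'er's exponential tilting.

Split the levels into $O(n^{2/3})$ groups of at most $\lceil n^{1/3}\rceil$ consecutive levels. Iterating Proposition~\ref{prop-Product}, we find a tensor product $g$, with one factor $u$ per group, such that $|\psi|\approx g$ holds with the constant $e^{O(n^{2/3})}$. Hence, $\tilde\varphi(\tilde t):=\log Z_{2\tilde t}(g)$ differs from $\varphi(\tilde t)$ by $O(n^{2/3})$ on $J:=[t_0/3,3t_1]$. Comparing slopes of chords gives
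\[
\tilde\varphi'(t_0/3)\le\varphi'(t_0)+O(n^{2/3}),\qquad\tilde\varphi'(3t_1)\ge\varphi'(2t_1)-O(n^{2/3})\ge\varphi'(t_1)+cn-O(n^{2/3}).
\]
So for a large constant $C_1$ and all large $n$, there is a $\tilde t\in J$ with $\tilde\varphi'(\tilde t)=-y+C_1n^{2/3}$.

Under the probability weights proportional to $g^{2\tilde t}$, the variable $\log g^2$ has mean $\tilde\varphi'(\tilde t)$ and is a sum of independent terms $\log u^2$. By Corollary~\ref{cor-Upper}, $\log Z_p(u)$ is affine in $p$, with some slope $\bar m$, up to an error $O(n^{1/3})$. Thus $e^{\pm\tilde t(\log u-\bar m)}$ has mean $e^{O(n^{1/3})}$, and so $\log u$ has variance $O(n^{2/3})$. The total variance is $O(n^{4/3})$. By Chebyshev's inequality, half of the weight is carried by entries with $|\log g^2-\tilde\varphi'(\tilde t)|\le C_2n^{2/3}$, where $C_2$ does not depend on $C_1$. The logarithm of their number is at least
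\[
\varphi(\tilde t)+\tilde ty-O(n^{2/3})\ge\varphi(t)+ty-O(n^{2/3}),
\]
by the convexity of $\varphi$. All these entries satisfy $\log g^2\ge-y+(C_1-C_2)n^{2/3}$. For $C_1$ large enough, the comparison of $g$ with $|\psi|$ finishes the proof.
\end{proof}

\section{The typical multifractal spectrum}\label{sect-Typical}

We now let $E$ vary and study the statistics of the trace triples $\xi_j(E)$. For the golden mean, these are governed by the measure of maximal entropy of a hyperbolic trace map \cite{DG12,DGY16}. For $V\ge24$, a thermodynamic description of $\nu_\alpha$ is developed in \cite{CQ23}. The argument below does not use hyperbolicity and applies to all $V\neq0$ and all digits.

Call $F:\R^3\to\R$ a \emph{test function} if it is Lipschitz, has compact support and is unchanged when two coordinates change sign. The last condition means that $F(\xi_j)$ is insensitive to the signs of $M_j$ and $M_{j-1}$.

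\begin{proposi}\label{prop-Mixing}
Let $F,F'$ be test functions. The following holds for all irrational $\alpha$, with constants depending only on $F$ and $F'$.
\begin{enumerate}[(a)]
\item For $1\le j'\le j$, the covariance of $F'(\xi_{j'})$ and $F(\xi_j)$ under $\nu_\alpha$ is $O(2^{-(j-j')/4})$.
\item For each $m\geq1$ there is a bounded function $G_m$, independent of $\alpha$, such that for $j>m$,
\[
\int F(\xi_j)\,d\nu_\alpha=G_m(a_{j-m+1},\ldots,a_{j+m})+O(2^{-m/2}).
\]
\end{enumerate}
\end{proposi}

We need an elementary fact on recursions.

\begin{lemma}\label{lem-Recursion}
Let $b_k\ge1$, $\gamma_{-1}=\delta_{-1}=0$ and $\gamma_0=1$. Suppose that $\gamma_{k+1}=b_k\gamma_k+\gamma_{k-1}$ and $|\delta_{k+1}-b_k\delta_k-\delta_{k-1}|\le2$ for $k\geq0$. Then $|\delta_l/\gamma_l-\delta_k/\gamma_k|\lesssim1/\gamma_k$ for $l\ge k\ge0$.
\end{lemma}

\begin{proof}
The numbers $D_k:=\delta_k\gamma_{k-1}-\delta_{k-1}\gamma_k$ satisfy $D_0=0$ and $|D_{k+1}+D_k|\le2\gamma_k$. Since $\gamma_{k+2}\ge2\gamma_k$, we get $|D_{k+1}|\lesssim\gamma_k$. So consecutive quotients differ by $O(1/\gamma_{k+1})$, and we sum these errors.
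\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Mixing}]
The universal cover of $\SL$ acts on the line of angles. Let $R_\phi$ be the translation by $\phi$, which lifts a rotation. The element $R_\pi$ is central. Let $\rot$ be the translation number, normalized by $\rot R_\pi=1$. It is continuous, monotone and invariant under conjugation, and
\[
\rot(g^a)=a\rot g,\qquad\rot(gR_\pi)=\rot g+1,\qquad|\rot(gg')-\rot g-\rot g'|\le1,
\]
see \cite{Gh01}. Moreover, $\tr g=0$ if and only if $\rot g\in\frac12+\Z$, and in that case $g$ is conjugate to $R_{\pi\rot g}$.

\underline{Step 1:} The zeros of $\tr M_n$ on the energy axis.

Put $M_{-1}:=M(1)M(0)^{-1}=\left(\begin{smallmatrix}1&-V\\0&1\end{smallmatrix}\right)$ and $q_{-1}:=0$. Then $M_{k+1}=M_{k-1}M_k^{a_{k+1}}$ for all $k\ge0$. Lift $M_{-1}$ so that it fixes $0$, and $M_0$ so that it maps $0$ into $(0,\pi)$. The recursion then defines lifts of all $M_k$, which we denote by the same symbols.

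For $k\ge0$, $M_k$ is a product of $q_k$ one-step lifts, each nonincreasing in $E$. For large $E$ they map a small interval around $0$ into itself, and for very negative $E$ they map it into its translate by $\pi$. So $\rot M_k$ decreases from $q_k$ to $0$ as $E$ increases. The polynomial $\tr M_k$ has degree $q_k$, and therefore exactly one zero for each half-integer in this range. Let $\nu_k$ be the uniform distribution on these zeros. They are the eigenvalues of a Floquet matrix of the $k$-th periodic approximation, so $\nu_k\to\nu_\alpha$ weakly.

Apply Lemma~\ref{lem-Recursion} with $\gamma_k=q_k$ and $\delta_k$ the increment of $\rot M_k$ over an interval. It shows that $\nu_n$ and $\nu_k$ differ on intervals by $O(1/q_k)$ for $n\ge k$. The coordinates of $\xi_j$ are polynomials of degree at most $2q_j$, so
\begin{equation}\label{eq-varE}
E\mapsto F(\xi_j(E))\text{ has total variation }O(q_j).
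\end{equation}
Consequently,
\begin{equation}\label{eq-future}
\int F(\xi_j)\,d\nu_\alpha=\int F(\xi_j)\,d\nu_{j+m}+O(2^{-m/2}).
\end{equation}

\underline{Step 2:} The same zeros on a circle.

Fix $n$, and for $0\le i<q_n$ let $E_i$ be the zero with $\rot M_n=i+\frac12$. By the Cartan decomposition, the pair $(M_n,M_{n-1})$ at $E_i$ is conjugate to
\[
\big(R_{\pi/2}R_\pi^{\,i},\ R_{\phi_i}D\big)
\]
for some $\phi_i\in\R$. Here $D$ is the lift of $\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda\geq1$, that fixes $0$. By \eqref{eq-Fricke}, $(\lambda+\lambda^{-1})^2=4+V^2$, so $D$ depends only on $V$. The parameter $\phi$ describes an orbit of the twist flow in \cite{Go03}.

For $\phi\in\R$, run the recursion backwards:
\[
Q_n:=R_{\pi/2},\qquad Q_{n-1}:=R_\phi D,\qquad Q_{k-1}:=Q_{k+1}Q_k^{-a_{k+1}}\quad(0\le k<n).
\]
Let $N_k:=Q_k^{\pm1}$ with the sign $(-1)^{n-1-k}$. Then $N_{k-1}$ is a product of $N_{k+1}$ and $N_k^{a_{k+1}}$, in one of the two orders. So $N_k$ is a product of $c_k$ factors $R_\phi D$ and $c_k'$ factors $R_{-\pi/2}$. Here $(c_n,c_n')=(0,1)$, $(c_{n-1},c'_{n-1})=(1,0)$, and both sequences obey $c_{k-1}=a_{k+1}c_k+c_{k+1}$. By downward induction, $c_k$ and $c_k'$ are coprime, and
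\begin{equation}\label{eq-continuants}
q_n=c_kq_{k+1}+c_{k+1}q_k,\qquad q_{n-1}c_k-q_nc'_k=(-1)^{n-1-k}q_k\qquad(-1\le k<n).
\end{equation}
In particular, $c_k\asymp q_n/q_{k+1}$ and $(c_{-1},c'_{-1})=(q_n,q_{n-1})$.

The function $\rho(\phi):=\rot N_{-1}(\phi)$ is nondecreasing and satisfies $\rho(\phi+\pi)=\rho(\phi)+q_n$. The element $N_{-1}(\phi_i)R_\pi^{-iq_{n-1}}$ is conjugate to $M_{-1}^{\pm1}$, whose translation number is zero. Therefore,
\begin{equation}\label{eq-order}
\rho(\phi_i)=i\,q_{n-1}.
\end{equation}
Since $q_{n-1}$ and $q_n$ are coprime, $\rho$ is an increasing bijection from $\bigcup_i(\phi_i+\pi\Z)$ onto $\Z$. Hence, the points $\phi_i$ are ordered on $\R/\pi\Z$ exactly as the points $iq_{n-1}/q_n$ on $\R/\Z$.

For $1\le j\le n$, define $\tilde F(\phi):=F(\tr Q_j,\tr Q_{j-1},\tr Q_jQ_{j-1})$. By the sign symmetry of $F$, this function is $\pi$-periodic and $F(\xi_j(E_i))=\tilde F(\phi_i)$. The three traces are trigonometric polynomials of degree at most $2c_{j-1}$. Thus
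\begin{equation}\label{eq-varPhi}
\tilde F\text{ has total variation }O(c_{j-1})\text{ on }\R/\pi\Z.
\end{equation}

\underline{Step 3:} Proof of (a).

Let $n\geq j$ and $k+1:=\lceil(j+j')/2\rceil$. By \eqref{eq-order} and \eqref{eq-varPhi}, $F(\xi_j(E_i))=g(iq_{n-1}/q_n)$ for a step function $g$ on $\R/\Z$ with steps of length $1/q_n$ and variation $O(c_{j-1})$. By \eqref{eq-continuants}, $|q_{n-1}/q_n-c_k'/c_k|\le c_k^{-2}$. The Denjoy--Koksma inequality \cite[ch.~VI]{He79} then states that a sum of $g$ over $c_k$ consecutive orbit points differs from $c_k\int g$ by at most a constant times the variation of $g$. So the average of $F(\xi_j)$ over any $c_k$ consecutive zeros equals
\[
\int F(\xi_j)\,d\nu_n+O(q_{k+1}/q_j).
\]
Divide the zeros into groups of $c_k$ consecutive ones. The remainder has $\nu_n$-measure at most $c_k/q_n\le1/q_{k+1}$. By \eqref{eq-varE}, replacing $F'(\xi_{j'})$ by its average on each group causes an error $O(q_{j'}c_k/q_n)$ in $L^1(\nu_n)$. The covariance under $\nu_n$ is therefore
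\[
O(q_{j'}/q_{k+1}+q_{k+1}/q_j)=O(2^{-(j-j')/4}).
\]
Letting $n\to\infty$ proves (a).

\underline{Step 4:} Proof of (b).

Take $n=j+m$ and $k=j-m$. By \eqref{eq-order}, the number of points $\phi_i$ in an arc equals the increment of $\rot N_{-1}$ over this arc, up to $O(1)$. Apply Lemma~\ref{lem-Recursion} to the increments of $\rot N_n,\rot N_{n-1},\ldots,\rot N_{-1}$. It shows that the uniform distribution on the $\phi_i$ and the probability measure $c_k^{-1}d(\rot N_k)$ differ on arcs by $O(1/c_k)$. By \eqref{eq-varPhi},
\[
\int F(\xi_j)\,d\nu_{j+m}=\frac1{c_k}\int_0^\pi\tilde F\,d(\rot N_k)+O(c_{j-1}/c_k).
\]
The error is $O(2^{-m/2})$, and the main term is a function of $a_{k+2},\ldots,a_n$ alone. Together with \eqref{eq-future}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-Typical}]
By the ergodic theorems of Birkhoff and Kingman, $\mathfrak m$-almost every $\alpha$ satisfies $\log a_n=o(n)$ and $(\log q_n)/n\to\chi$ for a constant $\chi\in(0,\infty)$. Fix $t>0$ and write $\varphi_j:=\varphi_{\Phi_j}(t)$. We use that $\varphi_f(t)$ is invariant under scaling, additive under $\otimes$, and bounded in modulus by $|1-t|h_0(f)$.

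Fix $K\in\mathbb N$ and let $T_b$ be the matrices leading to the $j$-blocks of $s_{j+K}s_{j+K}$. Take $v=e_1+\sqrt{-1}\,e_2$, where $e_1,e_2\in\R^2$ are orthonormal for $|\cdot|_j$. Then $|T_bv|_j\asymp\|T_b\|_j\asymp1+[T_b]_j$. So for $E\in\sigma_\alpha$, Lemma~\ref{lem-Frames} and Proposition~\ref{prop-Product} give
\begin{equation}\label{eq-increment}
\varphi_{j+K}-\varphi_j=f_j+O(1),\qquad\text{where }f_j:=\varphi_u(t),\quad u:=(1+[T_b]_j)_b,
\end{equation}
with an error independent of $K$. Each $[T_b]_j$ is a maximum of moduli of trace polynomials in $\xi_j$, and $\xi_j$ is bounded. Hence, $f_j=F_{\mathbf a}(\xi_j)$ for a test function $F_{\mathbf a}$ determined by $\mathbf a=(a_{j+1},\ldots,a_{j+K})$.

Let $f_j^B:=f_j$ if all entries of $\mathbf a$ are at most $B$, and $f_j^B:=0$ otherwise. Only finitely many test functions are then involved. By Proposition~\ref{prop-Mixing}~(a), the $f_j^B$ are uniformly bounded and have exponentially decaying covariances. So they obey the strong law of large numbers under $\nu_\alpha$. By Proposition~\ref{prop-Mixing}~(b) and Birkhoff's theorem, the averages of their means converge to a constant for $\mathfrak m$-almost every $\alpha$.

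We have $|f_j|\lesssim\sum_{i=1}^K\log(2a_{j+i})$, and this bound is $\mathfrak m$-integrable. So Birkhoff's theorem allows us to let $B\to\infty$. We conclude that $\frac1n\sum_{j\le n}f_j$ converges to a constant $\ell_K$ for almost every $(\alpha,E)$.

By \eqref{eq-increment} with $K=1$, we have $\varphi_{j+1}-\varphi_j=o(j)$. The sum of the left side of \eqref{eq-increment} over $j\le n$ is thus $K\varphi_n+o(n)$. So all limit points of $\varphi_n/n$ lie within $O(1/K)$ of $\ell_K/K$. As $K$ is arbitrary, $\varphi_n/n$ converges almost surely to a constant, which we call $-\chi\tau(t)$. By convexity in $t$, one exceptional set serves for all $t>0$.

If $q_n\le\sharp I<q_{n+1}$, apply \eqref{eq-window} with $j=n-4$. The first factor has at most $q_{n+1}/q_{n-5}=e^{o(n)}$ entries. Hence,
\[
\varphi_{\psi|_I}(t)=\varphi_{n-4}+o(n)=(-\tau(t)+o(1))\log\sharp I,
\]
uniformly in $\omega$, $\psi$ and $I$. Strict concavity of $\tau$ follows from \eqref{eq-windowDelta}. The statement on the dimensions follows from Theorem~\ref{theo-Irrational}~(a), using $h_0(\psi|_I)=\log\sharp I$ and $h_\infty\ge0$.
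\end{proof}

\end{document}
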